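\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\ga}{\gamma}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Discrete Fractional Integrals along Families of Curves]{On Discrete Fractional Integrals along\\ Polynomial Families of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to the critical line, the $\ell^p\to\ell^q$ bounds for the discrete fractional integral along any one-parameter polynomial family of automorphisms of $\Z^d$. No translation invariance, homogeneity or nilpotence is assumed. The answer is the one conjectured by Stein and Wainger for $k$th powers, with $k$ replaced by a growth degree $D$ of the family. For $D=\infty$ the proof is unconditional. For finite $D$ it assumes the weak Bombieri--Lang conjecture over $\Q$, a proof of which has recently been announced.
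\end{abstract}
\maketitle

\section{Introduction}

Let $\ga_m(x)$ be a polynomial mapping $\Q^d\times\Q\to\Q^d$ such that each $\ga_m$ is invertible and $\ga_m^{-1}(x)$ is again polynomial in $(x,m)$. Let $\Lambda\subset\Q^d$ be a nonempty set, for instance $\Z^d$, with $\ga_m(\Lambda)=\Lambda$ for all $m\in\Z$. For $0<\lam<1$ and $f:\Lambda\to\C$ put
\[
I_{\ga,\lam}f(x)=\sum_{m=1}^\infty\frac{f(\ga_m(x))}{m^\lam},\qquad
A_Nf(x)=\frac1N\sum_{m=1}^Nf(\ga_m(x)).
\]
When is $I_{\ga,\lam}$ bounded from $\ell^p(\Lambda)$ to $\ell^q(\Lambda)$? Replacing $\ga_m$ by $\ga_0^{-1}\ga_m$ changes no norms, so we assume throughout that $\ga_0$ is the identity.

The model case is $\ga_m(x)=x-m^k$ on $\Z$. The conjecture arising from the work of Stein and Wainger \cite{SW2}, as formulated by Pierce \cite{P1}, predicts boundedness exactly when the following hold with $D=k$:
\begin{itemize}
\item[(i)] $1/q\le 1/p-(1-\lam)/D$,
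\item[(ii)] $1/q<\lam$ and $1/p>1-\lam$.
\end{itemize}
The case $k=2$ was settled in \cite{SW2,SW3,Obe,IW}. Pierce \cite{P1} obtained partial results for $k\ge3$ and tied the problem to mean values of Weyl sums and Hypothesis $K^*$. Very recently Huang and Yu proved the conjecture for $k=3$ \cite{HY1} and for $k\ge4$ \cite{HY2}. For $k\ge4$ they use a bound of Davidson and Wooley \cite{DW} for diagonal equations, which rests on the weak Bombieri--Lang conjecture:
\begin{itemize}
\item[(BL)] \emph{If $V$ is a geometrically irreducible variety of general type over $\Q$, of positive dimension, then $V(\Q)$ is not Zariski dense in $V$.}
\end{itemize}
A proof of (BL) has been announced; see \cite[\S1]{HY2}, and the discussion of Alp\"oge's announcement in \cite{Ser}. We have not checked that proof, and we carry (BL) as an explicit hypothesis wherever it is used.

Other translation invariant curves are studied in \cite{Kim,HKLMY,DHV,Gli}. Without translation invariance, the fractional estimates we know of concern special examples, such as the Heisenberg group \cite{P2}; see \cite{SW1,IMMS} for singular and maximal operators. In the continuous setting, by contrast, Tao and Wright \cite{TW} determined the $L^p\to L^q$ bounds for every smooth family of curves, up to endpoints. Our aim is a discrete theorem of that kind.

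The invariant that replaces $k$ is defined through alternating walks. For $x\in\Lambda$ put $\Phi_0(x)=x$ and
\[
\Phi_j(x;\m)=\ga_{m_j}^{\pm1}\circ\cdots\circ\ga_{m_3}\circ\ga_{m_2}^{-1}\circ\ga_{m_1}(x),
\]
a polynomial in $\m=(m_1,\dots,m_j)$. For $f\in\Q[y_1,\dots,y_d]$ let $\deg_xf$ be the supremum over $j$ of the total degree of $f(\Phi_j(x;\m))$ in $\m$, constants having degree $0$. Call $f_1,\dots,f_r$ \emph{coordinates at $x$} if there is one polynomial map $G$ such that $y=G(f_1(y),\dots,f_r(y))$ at every point $y=\Phi_j(x;\m)$. Define
\[
D(x)=\min\Big\{\sum_i\deg_xf_i:\ f_1,\dots,f_r\text{ are coordinates at }x\Big\},\qquad D=\min_{x\in\Lambda}D(x).
\]
Thus $D(x)$ is finite exactly when the degrees of the $\Phi_j(x;\cdot)$ are bounded. We have $D(x)=0$ exactly when $x$ is fixed by every $\ga_m$. In that case the sum defining $I_{\ga,\lam}$ diverges at $x$, so we assume $D\ge1$.

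\subsection{Summary of results}
Conditions (i) and (ii), with this value of $D$, are always necessary for $I_{\ga,\lam}$ to be bounded. Theorems \ref{thm_inf} and \ref{thm_fin} show that for $p<q$:
\begin{itemize}
\item[(1)] if $D=\infty$, then (ii) alone is sufficient, unconditionally;
\item[(2)] if $D<\infty$ and (BL) holds, then (ii) and the strict form of (i) are sufficient.
\end{itemize}
In both cases we determine the exact exponent of the averages:
\begin{equation}\label{norm}
\|A_N\|_{\ell^p\to\ell^q}=N^{-\mu_D(p,q)+o(1)},\qquad
\mu_D(p,q)=\min\Big\{D\Big(\frac1p-\frac1q\Big),\ \frac1p,\ 1-\frac1q\Big\}.
\end{equation}
We do not treat equality in (i), which is known for $k$th powers by \cite{HY1,HY2}.

The following examples, justified in Section \ref{sec_hom}, indicate the scope of these results.
\begin{itemize}
\item[(a)] For $\ga_m(x)=x-P(m)$ on $\Z^d$, $D$ is the sum of the distinct degrees of the nonzero linear combinations of the components of $P$.
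\item[(b)] For $\ga_m(x_1,x_2)=(x_1-m,\,x_2-x_1^am^b)$ with $a,b\ge1$, we have $D=a+b+1$.
\item[(c)] For right multiplication by $(m^k,m^l,m^n)$ on the integer Heisenberg group, with $1\le k<l$ and $n\ge1$, we have $D=k+l+\max(k+l,n)$.
\item[(d)] Let $\Lambda=SL_n(\Z)$ and $\ga_m(x)=xg(m)$, where $g\in SL_n(\Z[m])$ and $g(0)=1$. Then $D=\infty$ unless the matrices $g(m)$ generate a unipotent group.
\end{itemize}

We count alternating walks in a graph of large valency. This is Christ's method of refinements \cite{Chr}, used for discrete curves in \cite{Obe,Kim,DHV}. From \cite{HY2} we take the observation that such walks avoid any hypersurface of bounded degree.

For $k$th powers the endpoint of a walk is a diagonal form in $\m$. For a general family it has no such structure, and two new steps are required. The first shows that a graph of polynomial size and large valency forces the degrees of the walks to be bounded (Proposition \ref{prop_deg}). It is an arithmetic version of the way Tao and Wright differentiate along two flows, and is akin to the theorem that approximate groups are nilpotent \cite{BGT}. The second shows that the leading forms of a walk of length $n$ have a singular locus of dimension at most $n/2$ (Proposition \ref{prop_sing}). At $n=2D-1$ this is just enough for (BL) to apply, and $2D-1$ is also the length that gives the sharp inequality.

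\subsection{Outline of the paper}
Section \ref{sec_prelim} reduces the theorems to an incidence bound and proves the necessary conditions. In Section \ref{sec_deg} we bound the degrees of walks and settle the case $D=\infty$. Section \ref{sec_hom} studies the leading forms. Finally, in Section \ref{sec_count} we derive a counting estimate from (BL) and settle the case $D<\infty$. Implied constants may depend on $\ga$, $\Lambda$, $\ep$ and the exponents, and are not effective.

\section{Preliminaries}\label{sec_prelim}

An \emph{edge} is a pair $z=(x,m)\in\Lambda\times\{1,\dots,N\}$. It has label $m$, left end $\pi_1(z)=x$ and right end $\pi_2(z)=\ga_m(x)$, the two ends lying in disjoint copies of $\Lambda$. An edge is determined by its label and either end. The \emph{valencies} of a set $\Omega$ of edges are the sizes of the nonempty fibres of $\pi_1$ and $\pi_2$ on $\Omega$.

For finite nonempty $E,F\subset\Lambda$ let $L=N\langle A_N1_F,1_E\rangle$ be the number of edges from $E$ to $F$. Since $D\ge1$, no curve $m\mapsto\ga_m(x)$ is constant, and so
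\begin{equation}\label{trivial}
L\le N|E|,\qquad L\le N|F|,\qquad L\ll|E||F|.
\end{equation}
For an integer $K\ge1$, let Property $L(K)$ be the statement that for every $\ep>0$ and all $N,E,F$,
\begin{equation}\label{LK}
L\ll N^{1-\sigma+\ep}(|E||F|)^{\sigma},\qquad \sigma=\frac K{2K-1}.
\end{equation}

\begin{lemma}\label{lem_interp}
Suppose that Property $L(K)$ holds and $1\le p\le q\le\infty$. Then $\|A_N\|_{\ell^p\to\ell^q}\ll N^{-\mu_K(p,q)+\ep}$, and $I_{\ga,\lam}$ maps $\ell^p$ to $\ell^q$ whenever $1-\lam<\mu_K(p,q)$.
\end{lemma}

Use the coordinates $(a,b)=(1/p,1-1/q)$. By (\ref{trivial}) and (\ref{LK}), $A_N$ is of restricted weak type at $(1,0)$, $(0,1)$, $(1,1)$ and $(\sigma,\sigma)$, with decay exponents $0$, $0$, $1$ and $\sigma-\ep$. The last point divides the triangle spanned by the first three into three triangles. On these, geometric means give the exponents $K(a+b-1)$, $a$ and $b$, up to $\ep$.

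At interior points of the large triangle, Marcinkiewicz interpolation between two nearby points gives the strong type, since $p\le q$. On its boundary we apply the Riesz--Thorin theorem to the trivial bounds at the three vertices. The last assertion follows from $|I_{\ga,\lam}f|\ll\sum_{j\ge0}2^{j(1-\lam)}A_{2^j}|f|$.

Note that $1-\lam<\mu_D(p,q)$ is precisely (ii) together with the strict form of (i).

\begin{lemma}\label{lem_nec}
If $p<q$, or if $p=q$ and $D<\infty$, then $\|A_N\|_{\ell^p\to\ell^q}\gg N^{-\mu_D(p,q)-\ep}$. If $I_{\ga,\lam}$ maps $\ell^p$ to $\ell^q$, then (i) and (ii) hold.
\end{lemma}

Applying the operators and their adjoints to a point mass gives (ii) and the lower bounds $N^{-1+1/q}$ and $N^{-1/p}$. Since $\Lambda$ is infinite and $I_{\ga,\lam}f\ge f\circ\ga_1$ for $f\ge0$, boundedness also requires $p\le q$.

Now let $D=D(x)<\infty$, and let $E_j$ be the set of points $\Phi_j(x;\m)$ with integers $0\le m_i\le N$. Using coordinates that attain $D(x)$, we see that $|E_j|\ll_jN^D$. Given $J$, there is therefore an even $j<2J$ with $|E_{j+2}|\ll_JN^{D/J}|E_j|$. As $A_N1_{E_{j+2}}=1$ on $E_j$,
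\[
\|A_N\|_{\ell^p\to\ell^q}\ge|E_j|^{1/q}|E_{j+2}|^{-1/p}\gg_JN^{-D(1/p-1/q)-D/J}.
\]
Condition (i) follows, because $I_{\ga,\lam}f\ge N^{1-\lam}A_Nf$ for $f\ge0$.

\begin{lemma}\label{lem_prune}
A set of $M\ge1$ edges from $E$ to $F$ has a nonempty subset whose left valencies are at least $M/(4|E|)$ and whose right valencies are at least $M/(4|F|)$.
\end{lemma}

Indeed, deleting the vertices that violate these bounds, one at a time, removes at most $M/2$ edges.

This allows us to isolate the essential case of (\ref{LK}). Bounded $N$ are covered by (\ref{trivial}). If $|E||F|\ge N^{2K}$, then (\ref{LK}) follows from $L\le N(|E||F|)^{1/2}$. If $L\le N^{1/2+\ep}(|E||F|)^{1/2}$, it follows by taking a geometric mean with $L\ll|E||F|$. We call $(E,F)$ \emph{critical} if $N$ is large and neither case applies. Put $b_1=L/(4|E|)$ and $b_2=L/(4|F|)$, both of which are at most $N$. For a critical pair, Lemma \ref{lem_prune} gives a nonempty set $\Omega$ of edges from $E$ to $F$, with left and right valencies at least $b_1$ and $b_2$, where
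\begin{equation}\label{critical}
b_1b_2\ge N,\qquad b_1,b_2\ge N^{\ep},\qquad|\Omega|\le N^{K+1}.
\end{equation}

We will twice argue by compactness. Fix a nonprincipal ultrafilter on the natural numbers, and let $\K$ be the corresponding ultrapower of $\Q$. A sequence of integers, of finite sets, or of polynomials of bounded degree defines an integer, an internal set, or a polynomial over $\K$. By \L o\'s's theorem, a first-order statement holds for these objects if and only if it holds for almost all terms of the sequence. Moreover $\K$ is countably saturated: a countable system of first-order conditions has a solution if each finite subsystem has one.

\section{Bounds for the degrees of walks via heights}\label{sec_deg}

This section does not use (BL). Its purpose is to prove the following.

\begin{prop}\label{prop_deg}
Given $\theta>0$ and $C\ge1$ there are $\kappa$ and $N_0$ with the following property. Let $N\ge N_0$, and let $\Omega$ be a nonempty set of at most $N^C$ edges, all of whose valencies are at least $N^\theta$. Then there is $x\in\pi_1(\Omega)$ such that $\Phi_j(x;\cdot)$ has degree at most $\kappa$ for every $j$. In particular $D(x)\le d\kappa$.
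\end{prop}

\subsection{Differentiation}
The fibres of $\pi_1$ and $\pi_2$ lie on the orbits of the polynomial flows
\[
e^{tX_1}(x,m)=(x,m+t),\qquad e^{tX_2}(x,m)=(\ga_{m+t}^{-1}\ga_m(x),m+t).
\]
Their generators $X_1,X_2$ are derivations of $\Q[x,m]$, and $h(e^{tX_i}z)=\sum_lt^lX_i^lh(z)/l!$ is a finite sum for each polynomial $h$.

Starting at $z=(x,m_0)$ and following the two flows alternately, for times $t_l=m_l-m_{l-1}$, we reach $(\Phi_{2j}(x;\m),m_{2j})$. So the $i$th coordinate of $\Phi_{2j}(x;\m)$ equals
\[
\sum_{a_1,\dots,a_{2j}\ge0}\frac{t_1^{a_1}\cdots t_{2j}^{a_{2j}}}{a_1!\cdots a_{2j}!}\,\big(X_1^{a_1}X_2^{a_2}\cdots X_2^{a_{2j}}x_i\big)(z).
\]
Walks of odd length are obtained by setting $m_{2j}=0$. It therefore suffices to find $z\in\Omega$ such that
\begin{equation}\label{words}
(Xx_i)(z)=0\quad\text{for all $i$ and all words $X$ in $X_1,X_2$ of length at least $\kappa$.}
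\end{equation}

The idea is that each differentiation makes numerators smaller, at most points. Write $\omega(w)$ for the number of distinct prime factors of $w$.

\begin{lemma}\label{lem_num}
Let $g\in\Q[t]$ have degree at most $n$, where $n\ge1$. Let $w$ be a positive integer and $H,V>0$. There are at most $n^{1+\omega(w)}(1+2nH/V)$ integers $t$ such that $g(t)\in\Z$, $|g(t)|\le H$, and $g'(t)=a/w$ in lowest terms with $|a|\ge V$.
\end{lemma}

Such a $t$ is either a root of $g$ or satisfies $g'(t)/g(t)=\sum_\rho(t-\rho)^{-1}$, the sum being over the roots. In either case $t$ lies within $nHw/V$ of a complex root. Likewise, for each prime power $\ell^e$ exactly dividing $w$, there is a root $\rho\in\overline{\Q}_\ell$ with $|t-\rho|_\ell\le\ell^{-e}$. There are at most $n^{1+\omega(w)}$ choices for these roots. Each choice confines $t$ to one interval of length $2nHw/V$ and one residue class modulo $w$, which proves the lemma.

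\subsection{Reduction to polynomial height}
We first confine $\Omega$ to a ball of bounded radius. Choose an edge of $\Omega$, with left end $x_0$, and let $\Omega_0$ consist of this edge. Let $\Omega_{j+1}$ be the set of edges of $\Omega$ that share an end with an edge of $\Omega_j$. Since $|\Omega|\le N^C$, there is $j\le2C/\theta$ with $|\Omega_{j+1}|\le N^{\theta/2}|\Omega_j|$. Then
\[
|\pi_i(\Omega_j)|\le N^{-\theta}|\Omega_{j+1}|\le N^{-\theta/2}|\Omega_j|\qquad(i=1,2).
\]
Apply Lemma \ref{lem_prune} to $\Omega_j$ and rename the result $\Omega$. With $\tau=\theta/3$ and $J=2\lceil2C/\theta\rceil$, we may now assume that all valencies are at least $N^\tau$, and that every edge has the form
\begin{equation}\label{ball}
z=(\Phi_J(x_0;\m),m),\qquad(\m,m)\in\{0,\dots,N\}^{J+1}.
\end{equation}

The height of $x_0$ may be arbitrarily large in terms of $N$, and this is why we pass to $\K$. Suppose that the proposition fails, and take a counterexample with $\kappa=N_0=\nu$ for each $\nu$. This gives an infinite integer $N$ and an internal set $\Omega$ as above. By the Hilbert basis theorem, (\ref{words}) is equivalent to finitely many equations for each fixed $\kappa$. So by \L o\'s's theorem we obtain a contradiction if we find a finite $\kappa$ and one $z\in\Omega$ satisfying (\ref{words}).

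Let $\K_1\subset\K$ be the subfield of fractions whose numerator and denominator are bounded by a finite power of $N$. By (\ref{ball}), each $h\in\Q[x,m]$ is given on $\Omega$ by a finite sum
\begin{equation}\label{expand}
h(z)=\sum_\beta c_\beta\,(\m,m)^\beta,
\end{equation}
with $c_\beta\in\K$ independent of $z$. In particular the values of $x_1,\dots,x_d$ on $\Omega$ span a finite dimensional $\K_1$-subspace $M$ of $\K$.

The derivative of a polynomial at $0$ is a linear combination of sufficiently many of its values, with coefficients that are rational functions of the nodes. Hence:
\begin{itemize}
\item[$(*)$] if all valencies of $\Omega'\subset\Omega$ are infinite and $h(\Omega')$ lies in a $\K_1$-subspace of $\K$, then $X_1h(\Omega')$ and $X_2h(\Omega')$ lie in the same subspace.
\end{itemize}
Thus $Xx_i$ takes values in $M$ on $\Omega$, for every word $X$. Fix finitely many $\K_1$-linear maps $\psi:\K\to\K_1$ with no common nonzero zero in $M$. Applying $\psi$ to (\ref{expand}) shows that $\psi\circ h$ is an internal function on $\Omega$. Its values have a common denominator in $\K_1$ and are bounded by a finite power of $N$.

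\subsection{The descent}
Call an internal set $\Omega'\subset\Omega$ \emph{large} if $|\Omega'|\ge N^{-\eta}|\Omega|$ for every real $\eta>0$. Fix one of the maps $\psi$. For real $a$, say that $h$ has \emph{size $a$ on $\Omega'$} if there is a positive integer $v\in\K_1$ such that $v\psi(h(z))$ is an integer of modulus at most $N^a$ for all $z\in\Omega'$. Every $h$ has some finite size on $\Omega$, and negative size forces $\psi\circ h$ to vanish.

We claim that if $h$ has size $a$ on a large set $\Omega'$, and $i\in\{1,2\}$, then $X_ih$ has size $a-\tau/2$ on a large subset of $\Omega'$. The denominators of the numbers $v\psi(X_ih(z))$ all divide one nonzero integer of $\K_1$. By the divisor bound they take a single value $w$ on a large subset. Since $\psi$ is $\K_1$-linear, for integers $|t|\le N$ we have
\[
v\psi\big(h(e^{tX_i}z)\big)=\sum_l\frac{t^l}{l!}\,v\psi\big(X_i^lh(z)\big).
\]
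The right side is a polynomial of bounded degree whose derivative is $v\psi(X_ih(e^{tX_i}z))$. Apply Lemma \ref{lem_num} with $H=N^a$ and $V=N^{a-\tau/2}$. Each fibre of $\pi_i$ contains at most $N^{2\tau/3}$ edges of our subset with $|wv\psi(X_ih(z))|\ge V$. There are at most $N^{-\tau}|\Omega|$ fibres, so removing these edges leaves a large set. This proves the claim.

Choose $a\ge0$ such that each $x_i$ has size $a$ on $\Omega$ for each $\psi$, and take an integer $\kappa>2a/\tau$. Apply the claim $\kappa$ times for each of the finitely many triples $(\psi,i,X)$ with $X$ of length $\kappa$, shrinking the set as we go. We obtain a large set on which every $\psi\circ Xx_i$ vanishes. Since $Xx_i$ takes values in $M$, it also vanishes there.

By Lemma \ref{lem_prune} this large set has a nonempty subset with infinite valencies. By $(*)$, applied to the zero subspace, all longer words vanish on that subset as well. This gives (\ref{words}) and proves Proposition \ref{prop_deg}.

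\subsection{Families of infinite degree}
If $D=\infty$, then (\ref{critical}) and Proposition \ref{prop_deg} show that there are no critical pairs for large $N$. So Property $L(K)$ holds for every $K$. Given $p<q$ we take $K\ge(1/p-1/q)^{-1}$, and Lemmas \ref{lem_interp} and \ref{lem_nec} give our first theorem.

\begin{thm}\label{thm_inf}
Suppose that $D=\infty$, and let $1\le p<q\le\infty$. Then
\[
\|A_N\|_{\ell^p\to\ell^q}=N^{-\min\{1/p,\,1-1/q\}+o(1)}.
\]
For $0<\lam<1$, the operator $I_{\ga,\lam}$ is bounded from $\ell^p(\Lambda)$ to $\ell^q(\Lambda)$ if and only if $1/q<\lam$ and $1/p>1-\lam$.
\end{thm}

\section{Relation to a homogeneous family}\label{sec_hom}

This section is also unconditional. Fix $x\in\Lambda$ with $D(x)<\infty$, and write $\Phi_j=\Phi_j(x;\cdot)$. We show that, in suitable coordinates, the leading forms of the walks are themselves the walks of a homogeneous family.

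\begin{lemma}\label{lem_graded}
There are coordinates $f_1,\dots,f_r$ at $x$, of degrees $s_i=\deg_xf_i\ge1$ with $\sum s_i=D(x)$, and a polynomial family $\bar\ga_m$ of automorphisms of $\C^r$, with polynomial inverse and with $\bar\ga_0$ the identity, such that the walks $\bar\Phi_j$ of $\bar\ga$ from the origin have the following properties.
\begin{itemize}
\item[(a)] The $i$th coordinate of $\bar\Phi_j$ is the homogeneous part of degree $s_i$ of $f_i\circ\Phi_j$.
\item[(b)] The union of the images of the $\bar\Phi_j$ is Zariski dense in $\C^r$.
\end{itemize}
\end{lemma}

Since $\Phi_{j+1}(\m,0)=\Phi_j(\m)$, the kernels of the maps $f\mapsto f\circ\Phi_j$ form a decreasing chain of prime ideals of $\Q[y_1,\dots,y_d]$. This chain stabilises; let $R$ be the quotient by its limit. Let $R_s\subset R$ be the space of $f$ with $\deg_xf\le s$, and put $R_s=0$ for $s<0$. Then $R_0=\Q$, each $R_s$ is finite dimensional, and $R=\bigcup R_s$.

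Put $B=\bigoplus_sR_s/R_{s-1}$. Sending the class of $f\in R_s$ to the part of degree $s$ of $f\circ\Phi_j$ defines graded homomorphisms
\[
\phi_j:B\to\Q[m_1,\dots,m_j].
\]
On any given graded piece, $\phi_j$ is injective for all large $j$. In particular $B\otimes\C$ is a domain.

Write $f(\ga_m^{\pm1}(y))=\sum_lm^lf_l^\pm(y)$, so that $f_0^\pm=f$. For $j$ of the appropriate parity,
\begin{equation}\label{step}
f\circ\Phi_{j+1}=\sum_lm_{j+1}^l\,f_l^\pm\circ\Phi_j.
\end{equation}
Hence $f\mapsto f_l^\pm$ is well defined on $R$ and maps $R_s$ into $R_{s-l}$. If we give $m$ degree $1$, it follows that $\ga_m$ and $\ga_m^{-1}$ induce mutually inverse graded automorphisms of $B[m]$, which reduce to the identity at $m=0$.

Let $B^{(s)}$ be the subalgebra of $B$ generated in degrees at most $s$. It is finitely generated, and these automorphisms preserve $B^{(s)}[m]$. They therefore define a family $\bar\ga_m$ of automorphisms of the weighted cone $V_s=\operatorname{Spec}(B^{(s)}\otimes\C)$. By (\ref{step}) and induction, $\phi_j$ is the pullback by the walk of length $j$ from the vertex.

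The points reached from the vertex are thus Zariski dense in $V_s$, so one of them is nonsingular. As it is the image of the vertex under an automorphism, the vertex is nonsingular too. This means that a minimal set of homogeneous generators of $B^{(s)}$ is algebraically independent.

Lifts of these generators to $R$ are also algebraically independent, so there are at most $d$ of them, whatever the value of $s$. Hence $B=B^{(s)}$ for large $s$. Thus $B$ is a polynomial ring on the classes of elements $f_1,\dots,f_r\in R$, of degrees $1\le s_1\le\dots\le s_r$. This gives (a) and (b).

By induction on the degree, the $f_i$ generate $R$, and every element of degree less than $s_i$ lies in $\Q[f_1,\dots,f_{i-1}]$. Since $R$ has transcendence degree $r$, any generating set of $R$ contains at least $r-i+1$ elements of degree at least $s_i$. Coordinates at $x$ are precisely generating sets of $R$, so $\sum s_i=D(x)$. The lemma is proved.

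The last paragraph also shows that any coordinates whose classes in $B$ are algebraically independent attain $D(x)$. This gives the first three examples of the introduction. In example (a) the leading forms are alternating power sums of distinct degrees. In example (b) a dependence would make $x_1^am^b$ a constant multiple of $x_1^{a+b}-(x_1-m)^{a+b}$, which it is not. In example (c) the leading forms are power sums if $n>k+l$; otherwise they are the walks of a homogeneous curve that generates the Heisenberg group.

For example (d), note that $f\circ\ga_m-f\in R_{s-1}$ when $f\in R_s$. So finiteness of $D$ forces the group to be unipotent. The converse follows by putting the group in triangular form.

We come now to the main geometric estimate.

\begin{prop}\label{prop_sing}
For every $n\ge1$, the set
\[
\{\m\in\C^n:\ \bar\Phi_n(\m)=0,\ \operatorname{rank}d\bar\Phi_n(\m)<r\}
\]
has dimension at most $n/2$.
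\end{prop}

Let $Z$ be an irreducible component of this set. By homogeneity $Z$ is a cone, so it contains $0$. Let $W_j\subset\C^r$ be the Zariski closure of the set of points $\bar\Phi_j(m_1,\dots,m_j)$ with $\m\in Z$. Each $W_j$ is irreducible and contains $0$, and $W_0=W_n=\{0\}$.

No $W_j$ equals $\C^r$. Otherwise $\bar\Phi_j$ would be dominant on $Z$, and so would have rank $r$ at a general point of $Z$. The remaining steps of the walk are automorphisms, so $\bar\Phi_n$ would have rank $r$ there as well.

Let $\Gamma_j\subset W_{j-1}\times\C$ be the closure of the set of pairs $(\bar\Phi_{j-1}(m_1,\dots,m_{j-1}),m_j)$ with $\m\in Z$. The automorphism $(y,m)\mapsto(\bar\ga_m^{\pm1}(y),m)$ of the $j$th step carries $\Gamma_j$ onto a subvariety of $W_j\times\C$ that dominates $W_j$. Therefore
\[
\alpha_j=\dim\Gamma_j-\dim W_{j-1},\qquad\beta_j=\dim\Gamma_j-\dim W_j
\]
both lie in $\{0,1\}$. Since $W_0=W_n$, we have $\sum\alpha_j=\sum\beta_j$. If $\alpha_j=0$, then on $Z$ the function $m_j$ is algebraic over $\C(m_1,\dots,m_{j-1})$. Hence $\dim Z\le\sum\alpha_j$.

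Suppose that $\alpha_j=\beta_j=1$. Then $\bar\ga_m^{\pm1}(W_{j-1})=W_j$ for every $m$. Taking $m=0$ gives $W_{j-1}=W_j$, so $W_j$ is invariant under every $\bar\ga_m$ and its inverse. As it contains $0$, Lemma \ref{lem_graded}(b) gives $W_j=\C^r$, which we have excluded. Thus $\alpha_j+\beta_j\le1$ for all $j$, and $\dim Z\le\sum\alpha_j\le n/2$, as required.

\section{Values of polynomials on trees}\label{sec_count}

We assume (BL) from now on. A set $S\subset\{1,\dots,N\}^n$ is a \emph{tree with branching numbers} $a_1,\dots,a_n$ if each initial segment $(m_1,\dots,m_{j-1})$ occurring in $S$ has exactly $a_j$ continuations $m_j$. Then $|S|=a_1\cdots a_n$. Substituting one variable at a time shows that a nonzero polynomial of degree at most $e$ vanishes on a proportion at most $e\sum1/a_j$ of $S$.

\begin{prop}\label{prop_count}
Given $n\ge1$ and $\ep>0$ there is $C$ with the following property. Let $s_1,\dots,s_r$ be positive integers with sum $\delta\le n$. Let $P_i\in\Q[m_1,\dots,m_n]$ have degree at most $s_i$, and let $\bar P_i$ be its homogeneous part of degree $s_i$. Suppose that
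\begin{equation}\label{sing}
\dim\{\m\in\C^n:\ \bar P(\m)=0,\ \operatorname{rank}d\bar P(\m)<r\}\le n-\delta.
\end{equation}
Then for every tree $S\subset\{1,\dots,N\}^n$ whose branching numbers are all at least $C$,
\[
|P(S)|\ge|S|\,N^{\delta-n-\ep}.
\]
\end{prop}

It is essential that $C$ does not depend on the coefficients of $P$. For a fixed diagonal form with $n=\delta$, the conclusion follows from the estimate of Davidson and Wooley \cite{DW}. We know their work only through \cite{HY2}. The shape of their exponent suggests that they too cut a power of the fibre by two hyperplanes, and we claim no priority for that device.

\subsection{Uniformity}
Uniform bounds follow from (BL) by the method of Caporaso, Harris and Mazur \cite{CHM}, in the form given by Abramovich and Voloch \cite{AV}. We use Abramovich's fibred power theorem \cite{Abr}:

\emph{Let $\mathcal Z\to T$ be a dominant morphism of geometrically irreducible varieties over $\Q$. Suppose that its generic fibre is geometrically irreducible, of positive dimension and of general type. Then the main component of some fibred power $\mathcal Z\times_T\dots\times_T\mathcal Z$ has a dominant rational map, defined over $\Q$, to a variety of general type of positive dimension.}

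\begin{lemma}\label{lem_unif}
Let $k_0\subset\K$ be a finitely generated field, and let $\Psi:\Aff^a\to\Aff^b$ be a dominant polynomial map over $k_0$. Suppose that its generic fibre is geometrically irreducible, of positive dimension and of general type. Then there are a finite $C_1$ and a nonzero polynomial $H$ over $k_0$ such that each fibre of $\Psi$ contains at most $C_1$ points of $\K^a$ with $H\ne0$.
\end{lemma}

Suppose not. Since $k_0$ is countable, saturation gives $c\in\K^b$ and infinitely many $\K$-points of $V=\Psi^{-1}(c)$, each with coordinates algebraically independent over $k_0$. Then $c$ is generic, so $V$ is of general type, and each of these points is generic in $V$ over $k_0(c)$. Let $Z$ be a component of positive dimension of their Zariski closure. Its $\K$-points are dense, so it is geometrically irreducible and is defined over a finitely generated field $k_1$ with $k_0(c)\subset k_1\subset\K$.

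We check that $Z$ is of general type. Since $Z$ contains a generic point of $V$, the function field $k_1(Z)$ is a compositum of $k_1$ and $k_0(c)(V)$. Choose a transcendence basis of $k_1(Z)$ over $k_0(c)(V)$ inside $k_1$, and adjoin it to $k_0(c)$ to obtain a field $k_2$. Then $k_1(Z)$ is finite over $k_2(V)$, so it is of general type over $k_2$. The generic fibre of any fibration of a variety of general type is of general type, and $Z$ is the generic fibre of the fibration given by $k_1\subset k_1(Z)$.

By density and saturation there are points $z_1,z_2,\ldots\in Z(\K)$ with $z_j$ generic over $k_1(z_1,\dots,z_{j-1})$. Spread $Z$ out to a family $\mathcal Z\to T$ with $\Q(T)=k_1$; here $T$ is geometrically irreducible because $\Q$ is algebraically closed in $\K$. The function field of the $j$th fibred power is $k_1(z_1,\dots,z_j)\subset\K$.

By Abramovich's theorem, $\K$ therefore contains the function field of a variety $W$ of general type over $\Q$, of positive dimension. So $W$ has a $\K$-point outside every proper closed subset defined over $\Q$. By \L o\'s's theorem $W(\Q)$ is Zariski dense. This contradicts (BL) and proves the lemma.

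\subsection{The product construction}
We now prove Proposition \ref{prop_count}. Put $t=n-\delta$. If $r=\delta$, the $\bar P_i$ are linear forms, and they are independent by (\ref{sing}). Each fibre of $P$ then contains at most $N^t$ points of $S$, and we are done.

So let $r<\delta$, and suppose that there is a sequence of counterexamples whose branching numbers tend to infinity. We may assume that $r$ and the $s_i$ are fixed. The sequence defines a map $P$ over a finitely generated field $k_0\subset\K$. It satisfies (\ref{sing}) over $\overline{k_0}$, since that is a constructible condition on the coefficients.

Fix an integer $e>\max(2,2/\ep)$. Take as variables $\m=(\m_1,\dots,\m_e)\in(\Aff^n)^e$ together with the entries of linear maps $U:\Aff^n\to\Aff^t$ and $U':\Aff^{ne}\to\Aff^2$. Define
\[
\Psi(\m,U,U')=\Big(\big(P(\m_j),U\m_j\big)_{1\le j\le e},\ U'\m,\ U,\ U'\Big).
\]
We claim that Lemma \ref{lem_unif} applies to $\Psi$.

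For generic $U$, the space $\PP(\ker U)\cong\PP^{\delta-1}$ misses the projectivisation of the cone in (\ref{sing}), which has dimension less than $t$. By Bertini's theorem, $\bar P=0$ defines in it a smooth subvariety of codimension $r$, which is nonempty because $r<\delta$. In particular $(\bar P,U)$ has full rank somewhere, and hence $(P,U)$ is dominant.

A generic fibre $V$ of $(P,U)$ is smooth. By the preceding paragraph, its closure $\overline V\subset\PP^\delta$ is a smooth complete intersection meeting the hyperplane at infinity transversally. It has dimension $\delta-r\ge1$, so it is irreducible. Since $\sum s_i=\delta$, its canonical bundle is $\mathcal O(-1)$. Thus $V$ carries a nonzero regular form of top degree with a logarithmic pole at infinity.

Let $V_1,\dots,V_e$ be such fibres. The product of their forms has logarithmic poles along the normal crossing boundary of $\prod\overline V_j$. Blow up within the boundary to obtain a smooth projective $Y$, with reduced normal crossing boundary $\Delta$, on which the closed embedding $\prod V_j\subset\Aff^{ne}$ extends to a morphism $Y\to\PP^{ne}$. Logarithmic forms pull back to logarithmic forms, so $K_Y+\Delta$ is effective. The pullback $\Theta$ of the hyperplane at infinity has support $\Delta$, so $\Theta\ge\Delta$. Hence $K_Y+\Theta$ is effective.

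Since $\dim Y\ge3$, the intersection $Y'$ of the pullbacks of two generic hyperplanes is smooth, irreducible and of positive dimension. By adjunction
\[
K_{Y'}=(K_Y+\Theta)|_{Y'}+\Theta|_{Y'}
\]
is the sum of an effective divisor and a big one. So $Y'$ is of general type. It follows that $\Psi$ is dominant and that its generic fibre is a dense open subset of $Y'$, which proves the claim.

By Lemma \ref{lem_unif} and \L o\'s's theorem, almost all of our counterexamples admit a nonzero rational polynomial $H$, of bounded degree, such that each fibre of $\Psi$ has at most $C_1$ rational points with $H\ne0$. Let $\m$ run over $S^e$, and let the entries of $U$ and $U'$ run over $\{1,\dots,T\}$, where $T=\lceil\log N\rceil$. These points form a tree whose branching numbers tend to infinity, so eventually $H\ne0$ on at least half of it. Choose $U,U'$ for which $H\ne0$ on at least half of $S^e$. Counting the values of $\Psi$ gives
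\[
\tfrac12|S|^e\le C_1|P(S)|^e(nTN)^{te}(neTN)^2.
\]
Hence $|P(S)|\gg|S|(N\log N)^{-t-2/e}$. As $2/e<\ep$ and $N\to\infty$, this is a contradiction, and Proposition \ref{prop_count} is proved.

\subsection{Families of finite degree}
Let $D<\infty$. We verify Property $L(D)$. Let $(E,F)$ be a critical pair, with $\Omega$, $b_1$, $b_2$ as in (\ref{critical}). By Proposition \ref{prop_deg} there is $x\in\pi_1(\Omega)$ such that $\delta=D(x)$ satisfies $D\le\delta\le d\kappa$. Here $\kappa$ does not depend on $N$, $E$ or $F$.

Put $n=2\delta-1$ and $P_i=f_i\circ\Phi_n(x;\cdot)$, with $f_i$ as in Lemma \ref{lem_graded}. Then $\bar P=\bar\Phi_n$. Since $\lfloor n/2\rfloor=n-\delta$, Proposition \ref{prop_sing} gives (\ref{sing}).

Walk $n$ steps from $x$ along edges of $\Omega$, allowing $\lceil b_1\rceil$ choices at each left vertex and $\lceil b_2\rceil$ choices at each right vertex. The sequences of labels form a tree $S$ with $|S|\ge b_1^\delta b_2^{\delta-1}$, whose branching numbers are at least $N^\ep$. Since $n$ is odd, $\Phi_n(x;S)\subset F$. Proposition \ref{prop_count} therefore gives
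\[
|F|\ge|P(S)|\ge b_1^\delta b_2^{\delta-1}N^{1-\delta-\ep}.
\]
Multiply by $b_2$, and use $b_1b_2\ge N$ and $\delta\ge D$. We obtain
\[
\frac L4\ge N^{1-\ep}\Big(\frac{b_1b_2}N\Big)^{\delta}\ge N^{1-\ep}\Big(\frac{L^2}{16N|E||F|}\Big)^{D}.
\]
Thus $L^{2D-1}\ll N^{D-1+\ep}(|E||F|)^D$, which gives (\ref{LK}) with $K=D$. By Lemmas \ref{lem_interp} and \ref{lem_nec} we have proved our second theorem.

\begin{thm}\label{thm_fin}
Assume {\rm(BL)}, and suppose that $1\le D<\infty$. Then (\ref{norm}) holds for all $1\le p\le q\le\infty$. For $0<\lam<1$, the operator $I_{\ga,\lam}$ is bounded from $\ell^p(\Lambda)$ to $\ell^q(\Lambda)$ if
\[
\frac1q<\frac1p-\frac{1-\lam}D,\qquad\frac1q<\lam,\qquad\frac1p>1-\lam.
\]
It is unbounded if (i) or (ii) fails.
\end{thm}

In conclusion, up to a factor $N^{o(1)}$ the norm of $A_N$ is always attained on a point mass, on a single curve, or on a ball of walks. The last test is relevant only when the degrees of the walks are bounded. What remains open in this generality is the case of equality in (i). For finite $D$ it requires removing the factor $N^\ep$, and for $D=\infty$ it asks for a spectral gap on $\ell^p(\Lambda)$.

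\begin{thebibliography}{99}
\bibitem{Abr} D. Abramovich, \emph{A high fibered power of a family of varieties of general type dominates a variety of general type}, Invent. Math. \textbf{128} (1997), 481--494.
\bibitem{AV} D. Abramovich and J. F. Voloch, \emph{Lang's conjectures, fibered powers, and uniformity}, New York J. Math. \textbf{2} (1996), 20--34.
\bibitem{BGT} E. Breuillard, B. Green and T. Tao, \emph{The structure of approximate groups}, Publ. Math. IH\'ES \textbf{116} (2012), 115--221.
\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. \textbf{10} (1997), 1--35.
\bibitem{Chr} M. Christ, \emph{Convolution, curvature, and combinatorics: a case study}, Int. Math. Res. Not. (1998), 1033--1048.
\bibitem{DW} M. Davidson and T. D. Wooley, \emph{Bombieri--Lang, Hypothesis $K^*$, and Waring's problem}, preprint, Hexagon 2612.01182v2 (2026).
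\bibitem{DHV} S. Dendrinos, K. Hughes and M. Vitturi, \emph{Some subcritical estimates for the $\ell^p$-improving problem for discrete curves}, arXiv:2012.06247.
\bibitem{Gli} J. Glidewell, \emph{$\ell^p$-improving for discrete fractional integrals and averages on the moment curve}, arXiv:2611.23137.
\bibitem{HKLMY} R. Han, V. Kova\v c, M. Lacey, J. Madrid and F. Yang, \emph{Improving estimates for discrete polynomial averages}, J. Fourier Anal. Appl. \textbf{26} (2020), Paper 42.
\bibitem{HY1} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for cubic averages}, arXiv:2612.30128.
\bibitem{HY2} L. Huang and Y. Yu, \emph{Sharp discrete fractional integrals and improving estimates for averages along higher powers}, arXiv:2612.32825.
\bibitem{IMMS} A. D. Ionescu, \'A. Magyar, M. Mirek and T. Z. Szarek, \emph{Polynomial averages and pointwise ergodic theorems on nilpotent groups}, Invent. Math. \textbf{231} (2023), 1023--1140.
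\bibitem{IW} A. D. Ionescu and S. Wainger, \emph{$L^p$ boundedness of discrete singular Radon transforms}, J. Amer. Math. Soc. \textbf{19} (2006), 357--383.
\bibitem{Kim} J. Kim, \emph{On discrete fractional integral operators and related Diophantine equations}, Math. Res. Lett. \textbf{22} (2015), 841--857.
\bibitem{Obe} D. M. Oberlin, \emph{Two discrete fractional integrals}, Math. Res. Lett. \textbf{8} (2001), 1--6.
\bibitem{P1} L. B. Pierce, \emph{On discrete fractional integral operators and mean values of Weyl sums}, Bull. London Math. Soc. \textbf{43} (2011), 597--612.
\bibitem{P2} L. B. Pierce, \emph{A note on discrete fractional integral operators on the Heisenberg group}, Int. Math. Res. Not. (2012), 17--33.
\bibitem{SW1} E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis I: $\ell^2$ estimates for singular Radon transforms}, Amer. J. Math. \textbf{121} (1999), 1291--1336.
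\bibitem{SW2} E. M. Stein and S. Wainger, \emph{Discrete analogues in harmonic analysis II: fractional integration}, J. Anal. Math. \textbf{80} (2000), 335--355.
\bibitem{SW3} E. M. Stein and S. Wainger, \emph{Two discrete fractional integral operators revisited}, J. Anal. Math. \textbf{87} (2002), 451--479.
\bibitem{TW} T. Tao and J. Wright, \emph{$L^p$ improving bounds for averages along curves}, J. Amer. Math. Soc. \textbf{16} (2003), 605--638.
\bibitem{Ser} \emph{On Serre's uniformity question and the Bombieri--Lang conjecture}, preprint, arXiv:2612.13015.
\end{thebibliography}

\end{document}
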